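# A short proof of Franchi's theorem on relativistic diffusion in Gödel's universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi proved that the relativistic diffusion in Gödel's universe is irreducible, that it converges almost surely to a light ray, and that the limit has full support. We give a short, self-contained proof. It rests on the fact that, in a suitably rotating frame, the velocity is exactly a hyperbolic Brownian motion, and is therefore given by explicit formulas. The proof also yields irreducibility at every fixed time and better rates of convergence.

## 1. Statement and context

Fix $\omega,\sigma>0$ and put $m=\sqrt2\,\omega$. Gödel's universe [G] is $\mathbb R^4$, with coordinates $\xi=(t,x,y,z)$ and metric
$$(dt+e^{mx}dy)^2-dx^2-\tfrac12e^{2mx}dy^2-dz^2. \tag{1}$$
For a tangent vector $\dot\xi$, set
$$a=\dot t+e^{mx}\dot y,\qquad b=e^{mx}(2\dot t+e^{mx}\dot y).$$
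Let $\mathcal E$ be the 7-dimensional bundle of unit timelike vectors with $a>0$, and let $\mathcal E_0=\mathcal E\cap\{\dot x=\dot y=0\}$. The *relativistic diffusion* of Franchi and Le Jan [FL1] is the diffusion $(\xi_s,\dot\xi_s)$ on $\mathcal E$ with generator
$$\mathcal L=\mathcal L_0+\tfrac{\sigma^2}{2}\Delta .$$
Here $\mathcal L_0$ generates the geodesic flow, and $\Delta$ is the Laplacian of the fibres, which are hyperbolic 3-spaces.

A continuous path of unit vectors cannot change the sign of $a$, so irreducibility necessarily refers to one time orientation. The case $a<0$ follows from ours by the isometry $(t,x,y,z)\mapsto(-t,x,-y,z)$.

The *impact parameter*
$$B=(\ell,\rho,Y)=\Big(\frac{\dot z}{a},\ \frac ba,\ y+\frac{\sqrt2\,\dot x}{\omega b}\Big)\in\mathcal B:=[-1,1]\times(0,\infty)\times\mathbb R$$
is constant along timelike and lightlike geodesics. Following [F, Definition 2], a *light ray* is the class of lightlike geodesics with a given impact parameter. A path *converges to the light ray* $B_\infty=(\ell_\infty,\rho_\infty,Y_\infty)$ if $B_s\to B_\infty$ and
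$$\Big[\frac{\rho_\infty}{2}e^{-mx_s}-1\Big]^2+\Big[\frac{\omega\rho_\infty}{2}(y_s-Y_\infty)\Big]^2\longrightarrow\frac{1-\ell_\infty^2}{2}. \tag{2}$$

**Theorem.** *Start the relativistic diffusion at any point of $\mathcal E$. Almost surely it does not explode, and it avoids $\mathcal E_0$ at all positive times. Moreover:*

**(i)** *For every $S>0$, the law of $(\xi_S,\dot\xi_S)$ charges every non-empty open subset of $\mathcal E$.*

**(ii)** *Almost surely the path converges to a light ray $B_\infty$. The variable $\ell_\infty$ has a density, and in particular $0<|\ell_\infty|<1$ almost surely.*

*Furthermore, there are a lightlike geodesic $\bar\xi$ in this light ray and a strictly increasing $C^1$ time change $\phi_s=e^{\sigma^2s+o(s)}$ such that, for every $\varepsilon>0$,*
$$|x_s-\bar x(\phi_s)|+|y_s-\bar y(\phi_s)|=O\big(e^{-(\sigma^2-\varepsilon)s}\big), \tag{3}$$
$$|t_s-\bar t(\phi_s)|+|z_s-\bar z(\phi_s)|=O(e^{\varepsilon s}). \tag{4}$$
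*The geodesic is parametrised so that $\bar z(\theta)+\ell_\infty\bar t(\theta)=\ell_\infty\theta/\omega$.*

**(iii)** *The support of the law of $B_\infty$ is all of $\mathcal B$.*

Throughout, asymptotic estimates hold almost surely as $s\to\infty$, with random constants.

### Previous work

The theorem is due to Franchi [F, Theorem 1 and Remark 10], in a slightly weaker form. His irreducibility statement does not prescribe the time $S$. His rate in (3) is $o(e^{-2\sigma^2s/3})$. In place of (4), he controls the single combination $z+\ell_\infty t$, with error $o(\phi_s^{1/3})$. He shows that $\ell_\infty$ has no atom, rather than that it has a density. All numbering and comparisons refer to the arXiv text dated February 2007.

I know of no other proof. Angst and Tardif [AT1, AT2] later simplified the theory in Minkowski space and treated other space-times. For Gödel's universe, [AT2] refers to [F].

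Franchi analyses sub-diffusions of dimensions one, two and four in turn. He needs separate Itô computations for $a$, $b$, $\dot z$, their ratios, a radial variable, an angle and $Y$, followed by tail estimates for stochastic integrals. For irreducibility he integrates the geodesic equations and applies the Stroock–Varadhan support theorem.

### What is new

The contribution is the proof. We replace the study of sub-diffusions by an explicit construction of the whole process (Section 3). Non-explosion, polarity of $\mathcal E_0$, the growth rates and all assertions about $\ell_\infty$ can be read off from it. One elementary lemma gives the remaining limits and all the rates. We need neither closed formulas for the geodesics, nor comparison theorems, nor the support theorem.

Several ingredients are borrowed.

- The conserved quantities go back to Kundt [K] and are used as in [F].
- The rotation of the velocity along geodesics is the Larmor motion described in [DFS].
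- The half-space formulas for hyperbolic Brownian motion are classical; see [FL2].
- Our clock $\phi$ occurs in [F, Proposition 11] as the drift of an angle.
- Deducing (iii) from (i) by starting at high energy is Franchi's plan.

Besides basic Itô calculus, we use three textbook facts. Planar Brownian motion does not hit a given point at positive times. Wiener measure has full support. A continuous local martingale converges almost surely on the event that its total quadratic variation is finite.

## 2. The geodesic flow rotates the velocity

For a timelike or lightlike vector with $a>0$, put
$$v=\frac1a\Big(\dot x,\ \frac{e^{mx}\dot y}{\sqrt2},\ \dot z\Big),\qquad n=2-\sqrt2\,v_2 .$$
By (1), $(a,av)$ are the components of the vector in an orthonormal frame. Thus $|v|\le1$, with equality exactly for lightlike vectors, and $2-\sqrt2\le n\le2+\sqrt2$. In these variables $b=an\,e^{mx}$, and
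$$\dot t=a(n-1),\qquad \dot x=av_1,\qquad \dot y=\sqrt2\,ae^{-mx}v_2,\qquad \dot z=av_3, \tag{5}$$
$$\ell=v_3,\qquad \rho=ne^{mx},\qquad Y=y+\frac{\sqrt2}{\omega}\,e^{-mx}\,\frac{v_1}{n}. \tag{6}$$
Conversely, $(x,y)$ is a smooth function of $(v,\rho,Y)$:
$$e^{-mx}=\frac n\rho,\qquad y=Y-\frac{\sqrt2\,v_1}{\omega\rho}. \tag{7}$$

The Euler–Lagrange equations for $t,y,z$ say that $a,b,\dot z$ are constant along a geodesic. The equation for $x$ is $\ddot x=-\omega b\dot y/\sqrt2$, which says that $Y$ is constant. By (5), it also reads $\dot v_1=-\omega an\,v_2$. The constancy of $ne^{mx}$ reads $\dot v_2=\omega an\,v_1$. So the geodesic equations are (5) together with
$$\dot a=\dot v_3=0,\qquad \frac{d}{ds}(v_1+iv_2)=i\,\omega an\,(v_1+iv_2). \tag{8}$$

On the unit hyperboloid $a^2(1-|v|^2)=1$ we use the standard half-space coordinates $p=(\eta,h)\in\mathbb H:=\mathbb C\times(0,\infty)$. With $|p|^2=|\eta|^2+h^2$, they are given by
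$$a=\frac{|p|^2+1}{2h},\qquad (v_1+iv_2,\ v_3)=V(p):=\Big(\frac{2\eta}{|p|^2+1},\ \frac{|p|^2-1}{|p|^2+1}\Big). \tag{9}$$
Then $\mathcal E=\mathbb R^4\times\mathbb H$ and $\mathcal E_0=\{\eta=0\}$. The hyperbolic metric is $|dp|^2/h^2$. Writing $\nabla$ for the Euclidean gradient in $p$, we therefore have
$$\mathcal L=\mathcal L_0+\tfrac{\sigma^2}{2}\big(h^2\nabla^2-h\,\partial_h\big). \tag{10}$$
By (8), the flow of $\mathcal L_0$ fixes $h$ and rotates $\eta$ at angular speed $\omega an$.

The map $V$ is smooth on all of $\mathbb C\times\mathbb R$. It takes values in the closed unit ball and sends $\{h=0\}$ into the unit sphere. Hence (6) defines $B$ as a smooth function of $(x,y,p)\in\mathbb R^5$, including across $h=0$.

## 3. Explicit construction of the diffusion

Fix a starting point $(\xi_0,p_0)$, with $p_0=(\eta_0,h_0)$. Let $\beta$ and $W$ be independent standard Brownian motions in $\mathbb R$ and in $\mathbb C=\mathbb R^2$. Put
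$$h_s=h_0\,e^{\sigma\beta_s-\sigma^2s},\qquad Z_s=\eta_0+\sigma\int_0^sh_r\,dW_r. \tag{11}$$
Regard $an$ as a function of $p$, and solve the ordinary differential equation
$$\dot\phi_s=\omega\,(an)(e^{i\phi_s}Z_s,h_s),\qquad\phi_0=0. \tag{12}$$
The right side is smooth and periodic in $\phi$, so there is a unique global solution, and it is adapted. Set
$$p_s=(\eta_s,h_s)=(e^{i\phi_s}Z_s,h_s).$$
Finally, obtain $\xi_s$ by integrating (5), first for $x$ and then for $t,y,z$.

By Lévy's characterisation, $\widetilde W=\int e^{i\phi}dW$ and $\beta$ form a three-dimensional Brownian motion. We have
$$d\eta=i\,\omega an\,\eta\,ds+\sigma h\,d\widetilde W,\qquad dh=-\tfrac{\sigma^2}{2}h\,ds+\sigma h\,d\beta .$$
Together with (5), this is a stochastic differential equation with smooth coefficients and generator (10). By uniqueness in law, **$(\xi_s,p_s)$ is the relativistic diffusion**. In particular, the diffusion does not explode.

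From (11),
$$h_s=e^{-\sigma^2s+o(s)},\qquad \mathbb E\,h_s=h_0\,e^{-\sigma^2s/2}. \tag{13}$$
Given $\beta$, the process $Z$ is a planar Brownian motion run with the deterministic clock $\sigma^2\int_0^sh_r^2\,dr$. This clock is strictly increasing and bounded. The following consequences are immediate.

- Almost surely $Z_s\ne0$ for all $s>0$. So the diffusion avoids $\mathcal E_0$.
- $Z_s$ converges to a limit $Z_\infty$, and so the path $(p_s)$ is bounded in $\mathbb R^3$. Given $\beta$, the limit is a non-degenerate Gaussian variable, so it has a density.
- By (9), $\ell_s\to\ell_\infty=(|Z_\infty|^2-1)/(|Z_\infty|^2+1)$. So $\ell_\infty$ has a density on $(-1,1)$.
- By (9), (12) and (13), each of $a_s$, $\dot\phi_s$ and $\phi_s$ is $e^{\sigma^2s+o(s)}$. Also $\dot\phi_s>0$.

## 4. Convergence: proof of (ii)

Below, $\lambda$ is any number in $(0,\sigma^2)$.

**Lemma.** *Let $dF_s=\alpha_s\,ds+dM_s$, where $M$ is a continuous local martingale with $d\langle M\rangle_s=\kappa_s^2\,ds$. Suppose that $|\alpha_s|+|\kappa_s|\le Ch_s$ for a finite random $C$. Then $F_s$ has a finite limit, and $F_s=F_\infty+O(e^{-\lambda s})$.*

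*Proof.* By (13), $e^{\lambda s}h_s$ decays exponentially. So $N_s=\int_0^se^{\lambda r}dF_r$ has an absolutely integrable drift and a finite total quadratic variation. It therefore converges and is bounded. For $s'>s$, integration by parts gives
$$|F_{s'}-F_s|=\Big|\int_s^{s'}e^{-\lambda r}dN_r\Big|\le2e^{-\lambda s}\sup_r|N_r|.\qquad\square$$

**The impact parameter.** Let $F$ be a smooth function of $(x,y,p)\in\mathbb R^5$ that is constant along geodesics. Then $\mathcal L_0F=0$, and Itô's formula reads
$$dF=\tfrac{\sigma^2}{2}\,h\,\big(h\nabla^2F-\partial_hF\big)\,ds+\sigma h\,\nabla F\cdot d(\widetilde W,\beta). \tag{14}$$
So the Lemma applies whenever the first two derivatives of $F$ in $p$ are bounded along the path.

This holds for $\log\rho=mx+\log n$, because $(p_s)$ is bounded. Hence $\rho_s\to\rho_\infty\in(0,\infty)$, and $e^{-mx_s}=n_s/\rho_s$ is bounded. By (6), it then holds for $Y$ too. The Lemma also applies directly to the two components of $Z$. Altogether,
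$$|\rho_s-\rho_\infty|+|Y_s-Y_\infty|+|Z_s-Z_\infty|+h_s=O(e^{-\lambda s}). \tag{15}$$
In particular $B_s\to B_\infty\in\mathcal B$.

**The limiting geodesic.** Define the unit vector $\bar v(\theta)=V(e^{i\theta}Z_\infty,0)$, whose third component is $\ell_\infty$. Since $V$ is smooth, (15) gives
$$|v_s-\bar v(\phi_s)|=O(e^{-\lambda s}). \tag{16}$$
Let $\bar\xi$ be the lightlike geodesic with initial direction $\bar v(0)$, starting at the point where $t=z=0$ and $(x,y)$ is given by (7) evaluated at $(\bar v(0),\rho_\infty,Y_\infty)$. Its impact parameter is $B_\infty$.

By (8), its direction rotates at a speed bounded between two positive constants. We may therefore parametrise it by the angle of rotation $\theta\in\mathbb R$. Its direction is then $\bar v(\theta)$, and $(\bar x(\theta),\bar y(\theta))$ is given by (7) at $(\bar v(\theta),\rho_\infty,Y_\infty)$.

The point $(x_s,y_s)$ is given by the same smooth formula at $(v_s,\rho_s,Y_s)$. So (15) and (16) prove (3).

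By (7), the curve $(\bar x,\bar y)$ is bounded, and along it the left side of (2) equals $(\bar v_1^2+\bar v_2^2)/2=(1-\ell_\infty^2)/2$. So (3) implies (2).

Finally, let $G(v)=(n-1,\ v_3)/(\omega n)$, a Lipschitz function on the closed unit ball. By (5), (8) and (12),
$$\frac{d}{ds}(t_s,z_s)=G(v_s)\,\dot\phi_s,\qquad\frac{d}{d\theta}(\bar t,\bar z)=G(\bar v(\theta)).$$
By (16), the derivative of $(t_s,z_s)-(\bar t,\bar z)(\phi_s)$ is $O(e^{-\lambda s}\dot\phi_s)$. Taking $\lambda$ close to $\sigma^2$ and integrating proves (4). The second equation also gives $\frac{d}{d\theta}(\bar z+\ell_\infty\bar t)=\ell_\infty/\omega$. This proves (ii). $\square$

## 5. Irreducibility: proof of (i)

Fix $S>0$. Let $\mathcal C$ be the space of continuous paths $[0,S]\to\mathbb H$ starting at $p_0$, with the uniform topology.

**Step 1: the law of $(p_s)_{s\le S}$ has full support in $\mathcal C$.** The process $\log h$ is a Brownian motion with drift. Given $h$, the process $Z$ is a Brownian motion with a continuous, strictly increasing clock. So $(Z,h)$ has full support in $\mathcal C$.

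The map $(Z,h)\mapsto p$ from $\mathcal C$ to itself is continuous, by Gronwall's lemma applied to (12). It is onto: given $p=(\eta,h)$, take $\phi_s=\omega\int_0^s(an)(p_r)\,dr$ and $Z=e^{-i\phi}\eta$. So $p$ has full support too.

**Step 2: a piecewise constant $p$ steers (5) from $\xi_0$ to any given $\xi^*$ in time $S$.** For $L\in\mathbb R$, define $x'$ by $e^{mx'}=1/(1+|L|)$. Consider the polygonal path
$$(x_0,y_0,z_0)\to(x_0,y_0+L,z_0)\to(x',y_0+L,z_0)\to(x',y^*,z_0)\to(x^*,y^*,z^*).$$
Let $\Lambda$ be its length for the metric $dx^2+\frac12e^{2mx}dy^2+dz^2$. As $|L|\to\infty$, the second and fourth sides have length $O(\log|L|)$, and the third has bounded length. Thus
$$\Lambda=e^{mx_0}|L|/\sqrt2+O(\log|L|),\qquad\int e^{mx}dy=e^{mx_0}L+O(1).$$
Traverse the path at constant speed $a|v|=\Lambda/S$, so that $a=\sqrt{1+\Lambda^2/S^2}$. On each side either $y$ or $(x,z)$ is constant, so $p$ is constant on each side. Since $\dot t=a-e^{mx}\dot y$,
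$$t_S-t_0=\sqrt{S^2+\Lambda^2}-\int e^{mx}dy=e^{mx_0}\Big(\frac{|L|}{\sqrt2}-L\Big)+O(\log|L|).$$
This quantity is continuous in $L$ and tends to $\mp\infty$ as $L\to\pm\infty$. So it equals $t^*-t_0$ for some $L$.

**Conclusion.** Fix $(\xi^*,p^*)\in\mathcal E$. Modify the path $p$ of Step 2 by linear interpolation on short time intervals, so that it becomes continuous, starts at $p_0$ and ends at $p^*$. As the intervals shrink, the endpoint $\xi_S$ tends to $\xi^*$, by dominated convergence in (5).

So the continuous map $p\mapsto(\xi_S,p_S)$ from $\mathcal C$ to $\mathcal E$ has dense image. The preimage of a non-empty open set is therefore non-empty and open, and it has positive probability by Step 1. $\square$

## 6. Full support: proof of (iii)

Let $O\subset\mathcal B$ be non-empty and open. Choose $B^*=(\ell^*,\rho^*,Y^*)\in O$ with $|\ell^*|<1$. Choose a smooth function $0\le f\le1$, compactly supported in $O\cap\{|\ell|<1\}$, with $f(B^*)=1$.

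The smooth function $F=f\circ B$ has compact support in $\mathbb R^5$. Indeed, on its support $\ell$ stays away from $1$, which bounds $|p|$ by (9), and (7) bounds $x$ and $y$. Hence (14) gives $|\mathcal LF|\le Ch$ with a deterministic constant $C$. By Dynkin's formula, dominated convergence and (13), for every starting point,
$$\mathbb P(B_\infty\in O)\ \ge\ \mathbb E f(B_\infty)\ \ge\ f(B_0)-C\int_0^\infty\mathbb E\,h_s\,ds\ =\ f(B_0)-\frac{2C}{\sigma^2}\,h_0 .$$
This probability is therefore positive for every starting point in the open set
$$U=\{F>2Ch/\sigma^2\}\subset\mathcal E .$$

The set $U$ is non-empty. Choose $\eta$ with $|\eta|^2=(1+\ell^*)/(1-\ell^*)$, and define $(x,y)$ by (7) at $(V(\eta,0),\rho^*,Y^*)$. Then $F(x,y,\eta,h)\to1$ as $h\downarrow0$.

By (i), from any starting point the diffusion lies in $U$ at time $1$ with positive probability. The Markov property now gives $\mathbb P(B_\infty\in O)>0$. This completes the proof of the theorem. $\square$

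## 7. Two remarks

**Franchi's form of the rates.** In [F, Remark 10], the diffusion and the geodesic are matched by a continuous argument $\gamma_s$ of $v_1+iv_2$. In our notation $\gamma_s=\phi_s+\arg Z_s$, and the matching point of the geodesic has parameter $\theta_s=\gamma_s-\arg Z_\infty$.

Since $Z_\infty\ne0$, (15) gives $\theta_s=\phi_s+O(e^{-\lambda s})$. As $d\bar\xi/d\theta$ is bounded, (3) and (4) remain true with $\theta_s$ in place of $\phi_s$. Using also $\ell_\infty\neq0$, we recover his estimates as stated:
$$|x_s-\bar x(\theta_s)|+|y_s-\bar y(\theta_s)|=o(e^{-2\sigma^2s/3}),$$
$$z_s+\ell_\infty t_s=\frac{\ell_\infty}{\omega}\gamma_s+o(|\gamma_s|^{1/3})=(\bar z+\ell_\infty\bar t)(\theta_s)\,\big[1+o(e^{-\sigma^2s/2})\big].$$

**The law of $\ell_\infty$.** The process $(Z,h)$ has generator $\frac{\sigma^2}{2}\Delta$, and $\ell_\infty$ is the third coordinate of its exit point $V(Z_\infty,0)$ on the sphere. For a given $p_0$, the law of $\ell_\infty$ therefore does not depend on $\omega$. If the particle starts at rest, that is with $\dot\xi_0=\partial_t$, the exit point is uniform by isotropy. Then $\ell_\infty$ is uniform on $[-1,1]$.
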